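\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ftcw}{Fundamental Theorem of Conformal Welding}
\newtheorem*{besi}{Besicovitch Theorem}
\newtheorem*{twb}{Teichm\"uller--Wittich--Belinskii Theorem}
\newtheorem*{beur}{Beurling Estimate}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\NN}{\mathbb N}
\newcommand{\riem}{\widehat{\mathbb C}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
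\newcommand{\capa}{\operatorname{cap}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\rk}{\operatorname{rk}}

\title{Non-computable Conformal Welding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Carath\'eodory extensions of the two Riemann maps of a Jordan curve define a circle homeomorphism, the welding of the curve. The welding can be computed from a parametrization of the curve. We determine how hard the inverse problem is when its solution is unique. For every hyperarithmetic set $A$ there is a computable homeomorphism whose welding curve is unique, has $\sigma$-finite length, and computes $A$. This is sharp, since a unique solution is always hyperarithmetic. It follows that no Borel map recovers curves of $\sigma$-finite length from their weldings, so no approximation scheme converges for all of them.
\end{abstract}

\maketitle

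\section{Introduction}

Write $\DD$ for the unit disk and $\DD^*$ for its exterior in $\riem$. Let $f$ and $g$ map $\DD$ and $\DD^*$ conformally onto the two sides of a Jordan curve. By Carath\'eodory's theorem both maps extend homeomorphically to the unit circle, and $h=g^{-1}\circ f:S^1\to S^1$ is called a \emph{welding} of the curve. The classical result in the opposite direction is due to Pfluger \cite{Pfl}:

\begin{ftcw}
Every quasisymmetric circle homeomorphism is a welding of a Jordan curve, and this curve is unique up to a M\"obius transformation.
\end{ftcw}

\noindent
For a general homeomorphism both existence and uniqueness may fail \cite{Oik,Bi94}. Uniqueness does hold far beyond the quasisymmetric case, for instance for all curves of $\sigma$-finite length, so the welding serves as a code for the curve. It is used in this way in shape analysis \cite{SM} and in the construction of random curves \cite{AJKS,She}. The curve is normally recovered by approximation. One welds finitely many points, as in the zipper method (see \cite{MR}), or quasisymmetric approximations of $h$ \cite{AJKS}, or finite chains of circles \cite{Bi07}, and passes to a limit.

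The passage from a parametrized curve to its welding is constructive. This follows from Hertling's effective Riemann Mapping Theorem \cite{Her} and the computable Carath\'eodory Theory of Binder, Rojas and Yampolsky \cite{BRY}. Their work leads to the inverse question:

\medskip
\noindent
{\sl An algorithm describes a circle homeomorphism, and it is known that exactly one curve has this welding. Can the curve be computed, or at least obtained as a limit of computations?}

\medskip
\noindent
We show that it cannot, and we find the exact extent of the failure. The familiar non-computable objects of the subject, such as Julia sets with computable parameters \cite{BY} or continuous boundary extensions of computable conformal maps, become computable with an oracle for the Halting Problem. Welding curves occur arbitrarily high in the transfinite hierarchy of iterated Halting Problems. Outside the language of algorithms, this says that the inverse of the welding map is not Borel on curves of $\sigma$-finite length, although it is well defined there.

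We recall the relevant part of Computability Theory in \S\ref{sec:comp} and set up the welding problem in \S\ref{sec:weld}. The results are stated in \S\ref{sec:main}. The analytic tools are collected in \S\ref{sec:prelim}, and the proofs are in \S\ref{sec:proofs}.

The closest earlier work is Bishop's \cite{BiH}. He proved that conformally removable compact sets do not form a Borel class, and proposed studying welding by means of Descriptive Set Theory. That theorem concerns recognizing removability, whereas here removability is granted and the task is to find the curve. The model for our statements is the theorem of Dougherty and Kechris \cite{DK} on recovering a function from its derivative. Our construction uses two known ideas. The first is the discovery of Ahlfors and Beurling \cite{AB} that a Cantor set on a circle, with gaps of small capacity, is not removable for conformal embeddings of its complement. The second is to screen a set from harmonic measure on both sides of a curve, in the spirit of Bishop's flexible curves \cite{Bi94,Bi07}.

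\section{Introduction to the Hyperarithmetic Hierarchy}
\label{sec:comp}

\subsection{Computable objects}
We use the standard notions of computable metric space, oracle and computable compactness; see \cite{BRY,Wei}. Continuous functions carry the uniform norm $\|\cdot\|$, and compact sets carry the Hausdorff distance. An object \emph{computes} a set $A\subset\NN$ if some algorithm with an oracle for the object decides membership in $A$.

A \emph{box} is a rectangle with rational vertices and sides parallel to the axes. A \emph{block} is a non-empty finite union of closed boxes. A compact set $K\subset\DD$ is \emph{upper-computable} if an algorithm enumerates open boxes whose union is $\CC\setminus K$. In that case we can semi-decide whether finitely many open rational polygons cover $K$. If $K\ne\emptyset$, we can also compute blocks
\begin{equation}\label{eq:blocks}
P_0\supset P_1\supset\cdots\quad\text{with}\quad K\subset\inte P_n,\quad \bigcap_n P_n=K.
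\end{equation}

\subsection{Iterated Halting Problems}
The Halting Problem for algorithms with an oracle $X\subset\NN$ is denoted $X'$. It is not computable from $X$. Iterating this operation along an $X$-computable ordinal $\alpha$ gives a set $X^{(\alpha)}$. An object is \emph{hyperarithmetic in $X$} if it is computable from some $X^{(\alpha)}$, and \emph{hyperarithmetic} if this holds with $X=\emptyset$.

A \emph{tree} is a non-empty set of finite sequences of natural numbers, closed under initial segments. It is \emph{well-founded} if it has no infinite branch. Each node $t$ then has an ordinal rank $\rk t$, larger than the ranks of its children. We assign truth values by induction on the rank:
\begin{center}
\emph{a node is true if and only if none of its children is true.}
\end{center}
The \emph{value} $v(T)$ of a well-founded tree $T$ is $1$ if its root is true, and $0$ otherwise. Such trees are a normal form for infinitary propositional formulas. We need three standard facts \cite{AK,Mos}.

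\begin{prop}\label{prop:hyp}
\begin{enumerate}
\item If $A\subset\NN$ is hyperarithmetic in $X$, there is a uniformly $X$-computable sequence of well-founded trees $T_n$ such that $n\in A$ if and only if $v(T_n)=1$.
\item If an arithmetical subset of a complete computable metric space consists of one point, this point is hyperarithmetic.
\item Let $S$ be a Borel map between complete computable metric spaces. There are $X\subset\NN$ and an $X$-computable ordinal $\alpha$ such that $S(x)$ is computable from $X^{(\alpha)}$ for every $X$-computable point $x$.
\end{enumerate}
\end{prop}

\subsection{Exclusive trees}
Call a well-founded tree \emph{exclusive} if every node has at most one true child. The usual device of taking the least witness gives the following.

\begin{lem}\label{lem:excl}
From a well-founded tree $T$ one can uniformly compute an exclusive tree with the same value.
\end{lem}

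\begin{proof}
A \emph{position} is a pair $(S,t)$, where $S=(u_0,\dots,u_{p-1})$ is a finite list of nodes of $T$ and $t\in T$. Call it \emph{correct} if $t$ is true and all members of $S$ are false. Let $u_{p+j}$ be the sequence $t$ followed by $j$ if that sequence is in $T$, and leave $u_{p+j}$ undefined otherwise. The position is correct exactly when all defined $u_i$ are false.

For each defined $u_i$, let the $i$-th child of $(S,t)$ be $(S_i,u_i)$, where $S_i$ lists the defined $u_j$ with $j<i$. This child is correct exactly when $u_i$ is the first true term of the sequence. So a position has at most one correct child, and is correct if and only if it has none.

Starting from $(\emptyset,\text{root})$, we obtain a tree computable from $T$. Assign to $(S,t)$ the natural sum of the ordinal $\omega^{\rk t}$ and the ordinals $\omega^{\rk u}\cdot2$, $u\in S$. This sum strictly decreases from a position to each of its children, so the new tree is well-founded. By induction, its true nodes are the correct positions.
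\end{proof}

\section{Conformal Welding}
\label{sec:weld}

\subsection{The welding problem}
Let $\cH\subset C(S^1)$ be the set of orientation-preserving circle homeomorphisms. A \emph{solution} for $h\in\cH$ is a pair of conformal maps $f,g$ of $\DD,\DD^*$ onto the two sides of a Jordan curve in $\riem$, such that $f=g\circ h$ on $S^1$. The curve is a \emph{welding curve} of $h$. We call $h$ \emph{uniquely weldable} if a solution exists and any two solutions differ by post-composition with a M\"obius map. A solution is \emph{normalized} if $f(0)=0$, $f'(0)=1$ and $g(\infty)=\infty$. We then call $f|_{S^1}$ a \emph{normalized parametrization}.

By length we mean one-dimensional Hausdorff measure.

\begin{besi}[\cite{Bes}, see also \cite{You}]
A homeomorphism of $\riem$ which is conformal off a compact set of $\sigma$-finite length is a M\"obius map.
\end{besi}

\noindent
Two solutions for $h$ differ by a homeomorphism of $\riem$ which is conformal off the first curve. Hence a welding of a curve of $\sigma$-finite length is uniquely weldable.

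Let $c_n(\cdot)$ denote the $n$-th Fourier coefficient.

\begin{lem}\label{lem:fourier}
A function $\gamma\in C(S^1)$ is a normalized parametrization for $h$ if and only if it is injective and
\begin{equation}\label{eq:fourier}
c_n(\gamma)=0\ \ (n\le0),\qquad c_1(\gamma)=1,\qquad c_n(\gamma\circ h^{-1})=0\ \ (n\ge2).
\end{equation}
\end{lem}

\begin{proof}
Necessity is clear. Conversely, \eqref{eq:fourier} says that $\gamma$ extends holomorphically to $\DD$, and that $\gamma\circ h^{-1}$ extends to $\DD^*$ with at most a simple pole at $\infty$. By the Argument Principle, the first extension maps $\DD$ bijectively onto the inside of the curve, and $\gamma$ is positively oriented. The second takes a value $w\notin\gamma(S^1)$ as many times as the number of its poles minus the winding number of $\gamma$ about $w$. So the pole is present, and this extension maps $\DD^*$ bijectively onto the outside.
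\end{proof}

\subsection{The direct problem}
We quote the two results which make the direct problem constructive.

\begin{thm}[\cite{Her,BRY}]\label{thm:direct}
Let $\Gamma\subset\CC$ be a Jordan curve, let $z\in\riem\setminus\Gamma$, and let $W$ be the side of $\Gamma$ containing $z$.
\begin{enumerate}
\item A conformal map $W\to\DD$ sending $z$ to $0$, and its inverse, are uniformly computable from $z$ and the compact set $\Gamma$.
\item Their extensions to the closures are uniformly computable from $z$ and a homeomorphic parametrization of $\Gamma$. Hence so are the harmonic measures of arcs of $\Gamma$ seen from $z$.
\end{enumerate}
\end{thm}

\noindent
For (2), note that moduli of continuity for a parametrization and its inverse supply the Carath\'eodory modulus required in \cite{BRY}.

\subsection{Conformal structures with a singular set}
A \emph{coefficient} is a compactly supported measurable function $\mu:\CC\to\CC$ with $\|\mu\|_\infty<1$. It is \emph{polygonal} if it takes a rational complex value on each of finitely many rational triangles in $\DD$, and vanishes elsewhere. Values on the edges are ignored.

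\begin{defn}
A \emph{structure} $(Z,\mu)$ consists of a totally disconnected compact set $Z\subset\DD$ and a measurable function $\mu$ on $\CC\setminus Z$, vanishing outside $\DD$, with $|\mu|$ locally bounded away from $1$. It is \emph{computable} if an algorithm enumerates open boxes with union $\CC\setminus Z$, each together with a polygonal coefficient equal to $\mu$ on that box.

A \emph{straightening} of $(Z,\mu)$ is a homeomorphism $F:\CC\to\CC$, with $F(z)=z+o(1)$ at $\infty$, which is locally quasiconformal off $Z$ and satisfies $F_{\bar z}=\mu F_z$ there. It is \emph{tame} if $F(Z)$ has $\sigma$-finite length.
\end{defn}

\noindent
By the Besicovitch Theorem, a structure with a tame straightening has no other straightening.

\section{Statements of the main results}
\label{sec:main}

Our main result is the following.

\begin{thm}\label{main1}
For every hyperarithmetic set $A\subset\NN$ there is a computable homeomorphism $h\in\cH$ such that:
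\begin{itemize}
\item $h$ is a welding of a Jordan curve of $\sigma$-finite length, and so is uniquely weldable;
\item every welding curve of $h$, given as a compact set, computes $A$.
\end{itemize}
The same holds relative to any oracle.
\end{thm}

\noindent
In particular, for each computable ordinal $\alpha$ there is such an $h$ with no welding curve computable from $\emptyset^{(\alpha)}$. The matching upper bound is much simpler:

\begin{thm}\label{main2}
Let $h$ be computable and uniquely weldable. Then its normalized parametrization $\gamma$ is hyperarithmetic. If $\gamma$ and $\gamma^{-1}$ have computable moduli of continuity, then $\gamma$ is computable.
\end{thm}

\begin{cor}
A set $A\subset\NN$ is hyperarithmetic if and only if it is computable from the normalized welding curve of some computable, uniquely weldable homeomorphism.
\end{cor}

\noindent
The next statement does not mention algorithms.

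\begin{thm}[{\bf Welding has no Borel inverse}]\label{main3}
There is no Borel map $S$ from $\cH$ to the space of compact subsets of $\riem$ such that $S(h)$ is a welding curve of $h$ whenever $h$ is a welding of a curve of $\sigma$-finite length.
\end{thm}

\begin{rem}
Let $S_n(h)$ be approximate welding curves which depend on $h$ in a Borel way, for instance the outputs of a numerical method. The set where $S_n$ converges is Borel, and the limit is a Borel map on it. So for a welding of some curve of $\sigma$-finite length, the method diverges or converges to a wrong answer. The same applies to any fixed countable iteration of limits.

One cannot replace $\sigma$-finite length by finite length. Rectifiable normalized parametrizations form a Borel set on which welding is injective and Borel, so the inverse is Borel by the Lusin--Souslin theorem.
\end{rem}

\noindent
We derive Theorem \ref{main1} from a statement about the Beltrami equation:

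\begin{thm}\label{main4}
For every hyperarithmetic $A\subset\NN$ there is a computable structure with a tame, hence unique, straightening $F$ which computes $A$. More precisely, if $(z_j)$ is a computable dense sequence in $\CC$ and $a\neq0$, $b$ are arbitrary complex numbers, then the sequence $(aF(z_j)+b)$ computes $A$. The same holds relative to any oracle.
\end{thm}

\section{Preliminaries from Complex Analysis}
\label{sec:prelim}

\subsection{The Beltrami equation}
For a coefficient $\mu$, let $w^\mu$ be the quasiconformal homeomorphism of $\CC$ with $w^\mu_{\bar z}=\mu w^\mu_z$ and $w^\mu(z)=z+o(1)$ at $\infty$. It is given by the series
$$w^\mu=z+\mathcal C(\mu+\mu\mathcal S\mu+\mu\mathcal S\mu\mathcal S\mu+\cdots),$$
where $\mathcal C$ and $\mathcal S$ are the Cauchy and Beurling transforms. The series converges geometrically in $L^p$, for an explicit $p>2$ depending on $\|\mu\|_\infty$. The standard estimates \cite[Chapters III and V]{Ahl} are therefore effective, and give:

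\begin{prop}\label{prop:mrmt}
Let $\kappa<1$ be rational, and consider coefficients bounded by $\kappa$ and vanishing for $|z|>2$.
\begin{enumerate}
\item The maps $w^\mu$ and their inverses are H\"older continuous on each disk $\{|z|\le R\}$, with constants computable from $\kappa$ and $R$.
\item $\|w^\mu-w^{\mu'}\|\le c\,\|\mu-\mu'\|_{L^1}^{a}$, with $c,a>0$ computable from $\kappa$.
\item For polygonal $\mu$, the map $w^\mu$ is computable, uniformly in $\mu$.
\end{enumerate}
\end{prop}

\noindent
If $\mu$ vanishes outside $\DD$, the classical bounds for univalent functions in $\DD^*$ give
\begin{equation}\label{eq:area}
|w^\mu(z)|\le2\ \text{ for }|z|\le1,\qquad |w^\mu(z)-z|\le1\ \text{ for }|z|\ge2.
\end{equation}

\begin{lem}\label{lem:lip}
A quasiconformal map on an open set, with a polygonal coefficient, is locally Lipschitz away from the vertices of the triangles.
\end{lem}

\begin{proof}
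Near any other point, the coefficient is constant on each side of a line. It is the coefficient of a homeomorphism which fixes this line pointwise and is real-affine on each side. The given map differs from this one by a conformal map.
\end{proof}

\begin{twb}[{\cite[Chapter V]{LV}}]
Let $\mu$ be a coefficient and $p\in\CC$. If $\iint|\mu(z)|\,|z-p|^{-2}\,dx\,dy<\infty$, then $w^\mu$ has a complex derivative at $p$.
\end{twb}

\noindent
If a map is differentiable at every point of a set $E$, then $E$ is a countable union of sets on which the map is Lipschitz. So if $E$ has $\sigma$-finite length, so does its image.

\subsection{Capacity}
We use the following facts \cite{Ran}. Let $B\subset S^1$ be a finite union of closed arcs, let $\sigma$ be its equilibrium measure, and put $I=\log(1/\capa B)$. The potential
$$U(z)=\int\log|z-\zeta|\,d\sigma(\zeta)$$
is continuous on $\CC$, equals $-I$ on $B$, and is larger off $B$. Expanding the logarithm gives
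\begin{equation}\label{eq:energy}
I=\sum_{n\ge1}\frac1n\Big|\int\zeta^n\,d\sigma\Big|^2 .
\end{equation}
If $B=\bigcup B_n$, then
\begin{equation}\label{eq:subadd}
\frac1{\log(2/\capa B)}\le\sum_n\frac1{\log(2/\capa B_n)}.
\end{equation}

\subsection{Harmonic measure}
We need one consequence of the Beurling Projection Theorem \cite{GM}.

\begin{beur}
Let $W\subset\riem$ be a Jordan domain with $\partial W\subset\CC$ and $\diam\partial W\ge1$. If $E\subset\partial W$ is an arc, $z\in W$ and $\dist(z,E)\ge1$, then the harmonic measure of $E$ seen from $z$ is at most $c\sqrt{\diam E}$, where $c$ is an absolute constant.
\end{beur}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{main2}}
Since $h^{-1}$ is computable, the failure of \eqref{eq:fourier} is semi-decidable. Injectivity of $\gamma$ says that for every $n$ there is $m$ such that $|\gamma(\zeta)-\gamma(\zeta')|\ge1/m$ whenever $|\zeta-\zeta'|\ge1/n$. By Lemma \ref{lem:fourier}, the normalized parametrization is the only point of an arithmetical set, and Proposition \ref{prop:hyp}(2) applies.

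Suppose the two moduli are computable. The functions with mean zero and the given modulus of continuity form a computably compact set. The modulus of $\gamma^{-1}$ specifies $m$ as a computable function of $n$. So we can semi-decide that a point of this compact set differs from $\gamma$, and therefore $\gamma$ is computable. \qed

\subsection{Proof of Theorem \ref{main4}}
The plan is to build a logical gate with infinitely many inputs. We find a compact set $Y$ of finite length such that a prescribed change of the straightening can be produced in arbitrarily small neighborhoods of $Y$. This gives infinitely many disjoint places, any one of which can produce the change. We then put a further gate in each place, following a well-founded tree.

The first lemma is a quantitative form of the example of Ahlfors and Beurling. It says that every neighborhood of a suitable Cantor set can be inflated to fill most of the disk, with bounded distortion elsewhere.

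\begin{lem}\label{lem:inflate}
Uniformly in a rational $\eta\in(0,1)$, there is an upper-computable, non-empty, totally disconnected compact set $K_\eta\subset S^1$ with the following property. For every open $O\supset K_\eta$ there is a quasiconformal homeomorphism $\Phi$ of $\CC$ such that:
\begin{enumerate}
\item $\Phi(z)=z$ for $|z|\ge1+\eta$;
\item the coefficient of $\Phi$ has modulus at most $1/2$ off $O$;
\item $\area(\DD\setminus\Phi(O))\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a large integer, to be chosen in terms of $\eta$. For $n\ge1$ let $J_n\subset S^1$ be the open arc of length $2^{-2^nN}$ centered at the $n$-th point of a fixed computable dense sequence. Put $K_\eta=S^1\setminus\bigcup J_n$.

Given $O$, choose a non-empty finite family of the arcs $J_n$ covering $S^1\setminus O$, and let $B$ be the closure of their union. Let $\sigma$, $I$ and $U$ be as in \S\ref{sec:prelim}. By \eqref{eq:subadd}, $I\ge(N-1)\log2$. Put $r=\eta/100$ and define $t$ by $2tI=\log(1/r)$. Then
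\begin{equation}\label{eq:t}
0<t\le\frac{\log(1/r)}{2(N-1)\log2},
\end{equation}
whatever $O$ is. We assume that $t<1/2$. For $|z|>1$ set
$$p(z)=\int\log(1-\zeta/z)\,d\sigma(\zeta),\qquad G(z)=ze^{2tp(z)}.$$
We have
$$\operatorname{Re}\frac{zG'(z)}{G(z)}=1+2t\int\operatorname{Re}\frac{\zeta}{z-\zeta}\,d\sigma>1-t>0,$$
so $G$ is starlike, and hence univalent. Moreover,
$$\log|G(z)|=(1-2t)\log|z|+2tU(z)>\log r,$$
and $|G(z)|\to r$ as $z\to B$. By reflection, $G(z)=r^2/\overline{G(1/\bar z)}$ continues $G$ to $\DD$ across the interior of $B$ in $S^1$. The continuation maps $\DD$ injectively into $\{|w|<r\}$. By the Open Mapping Theorem it is injective on its whole domain.

This domain is the complement of finitely many disjoint closed arcs contained in $O$. Enclose them in disjoint closed smooth Jordan domains lying in $O\cap\{|z|<1+\eta/2\}$. Redefine $G$ on these domains so that it becomes a diffeomorphism $G^*$ of $\CC$.

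Let $\chi$ be the continuous function equal to $1$ on $[0,1+\eta/2]$, equal to $0$ on $[1+\eta,\infty)$, and linear in between. Put
$$\Phi(z)=G^*(z)\ \text{ for }|z|\le1+\eta/2,\qquad \Phi(z)=ze^{2t\chi(|z|)p(z)}\ \text{ for }|z|\ge1+\eta/2.$$
For $|z|\ge1+r$ we have $|p|\le1/r$ and $|p'|\le1/r$. Hence, if $t$ is below a bound computable from $\eta$, two things hold:
\begin{itemize}
\item near $\{|z|\ge1+\eta/2\}$, the map $\Phi$ is a local homeomorphism whose coefficient has modulus at most $1/2$;
\item $|\Phi(z)|>1$ for all $z\notin O$ with $|z|\ge1+r$.
\end{itemize}
A local homeomorphism of $\CC$ which is the identity near $\infty$ is a homeomorphism. This proves (1) and (2).

Up to a null set, $\DD\setminus\Phi(O)$ is contained in the union of $\{|w|<r\}$ and $\DD\cap G(R)$, where $R=\{1<|z|<1+r\}$. By \eqref{eq:energy}, $\iint_{|z|>1}|p'|^2=\pi I$. Therefore
$$\area(\DD\cap G(R))\le\iint_R\Big|\frac{G'}G\Big|^2\le2\iint_R\frac1{|z|^2}+8t^2\pi I\le4\pi r+4\pi t\log\frac1r .$$
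This gives (3) once $t$ is below another bound computable from $\eta$. By \eqref{eq:t}, we can compute an $N$ which meets all the requirements.
\end{proof}

\begin{lem}\label{lem:places}
Let $\lambda\ne\lambda'$ be polygonal coefficients, let $C\subset\DD$ be a block whose interior contains the closure of $\{\lambda\neq\lambda'\}$, and let $\eps>0$ be rational. From these data one can compute:
\begin{itemize}
\item blocks $Q_0\supset Q_1\supset\cdots$ in $C$, whose intersection $Y$ is totally disconnected, has finite length, and lies in the interior of each $Q_k$;
\item blocks $C_k\subset V_k:=\inte Q_k\setminus Q_{k+1}$;
\item polygonal coefficients $\nu_k$ such that the closure of $\{\nu_k\ne\lambda\}$ lies in $\inte C_k$ and $\|w^{\nu_k}-w^{\lambda'}\|<\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Delta$ be the open polygonal set on which $\lambda$ and $\lambda'$ are locally constant and different. Fix a small rational $\eta$. By the Vitali Covering Theorem and an exhaustive search, we find finitely many rational real-affine maps $L_i$ with these properties:
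\begin{itemize}
\item the ellipses $E_i=L_i(\{|z|\le1+\eta\})$ are disjoint, lie in $\Delta$, and have diameter less than $\eta$;
\item $L_i^{-1}$ has coefficient $\lambda$ on $E_i$;
\item $\area(\Delta\setminus\bigcup E_i)<\eta$.
\end{itemize}
Put $Y=\bigcup L_i(K_\eta)$. We claim that $\eta$ can be computed so that the following holds.
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{For each open $O\supset Y$ there is a coefficient $\nu$}\\
\text{with $\nu=\lambda$ off $O$ and $\|w^\nu-w^{\lambda'}\|<\eps$.}
\end{gathered}
\end{equation}

We may shrink $O$ so that it lies in $\bigcup\inte E_i$. Let $\Phi_i$ be given by Lemma \ref{lem:inflate} for $L_i^{-1}(O)$. Let $\Phi=L_i\circ\Phi_i\circ L_i^{-1}$ on $E_i$, and let $\Phi$ be the identity elsewhere. Then $\|\Phi-\mathrm{id}\|<\eta$ and
$$\area(\Delta\setminus\Phi(O))\le\eta+4\eta\area(\Delta).$$
Define $\nu$ to be $\lambda$ off $O$, and the pull-back of $\lambda'$ by $\Phi$ on $O$. Let $\nu'$ be the push-forward of $\nu$ by $\Phi$, so that $w^\nu=w^{\nu'}\circ\Phi$.

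The coefficient $\nu'$ equals $\lambda'$ on $\Phi(O)$ and almost everywhere outside $\Delta$. Off $\Phi(O)$, its dilatation is at most three times that of $\lambda$, by Lemma \ref{lem:inflate}(2). So $\|\nu'\|_\infty\le\kappa<1$, with $\kappa$ depending only on $\lambda$ and $\lambda'$, and
$$\|\nu'-\lambda'\|_{L^1}\le2\eta(1+4\area\Delta).$$
Since
$$\|w^\nu-w^{\lambda'}\|\le\|w^{\nu'}-w^{\lambda'}\|+\|w^{\lambda'}\circ\Phi-w^{\lambda'}\|,$$
the claim follows from Proposition \ref{prop:mrmt}(1) and (2).

The set $Y$ has zero area. So the coefficient $\nu$ in \eqref{eq:claim} is an $L^1$-limit of polygonal coefficients, bounded by a common constant less than $1$, each equal to $\lambda$ outside a compact subset of $O\setminus Y$. By Proposition \ref{prop:mrmt}(2), we may take $\nu$ itself to be of this kind.

Let $(P_n)$ be the blocks \eqref{eq:blocks} for $Y$, and let $Q_0$ be one of them contained in $C$. Given $Q_k$, apply \eqref{eq:claim} with $O=\inte Q_k$. It shows that suitable $\nu_k$, $C_k$ and $Q_{k+1}=P_n$, with $n>k$, exist. The conditions on them are semi-decidable by Proposition \ref{prop:mrmt}(3), so a search finds them.
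\end{proof}

Next we show that infinitely many structures can be inserted into a given one, provided each is accurate enough. Their dilatations may be unbounded.

\begin{lem}\label{lem:glue}
Let $Y\subset\DD$ be compact and totally disconnected. Let $V_k\subset\DD$, $k\geq0$, be disjoint open sets with $\dist(V_k,Y)\ge\delta_k>0$, such that every neighborhood of $Y$ contains all but finitely many of them. Let $C_k\subset V_k$ be non-empty and compact. Let $\nu$ and $\beta_k$ be coefficients vanishing outside $\DD$, with $\beta_k=\nu$ on $V_k$, and assume that $w^\nu(Y)$ has $\sigma$-finite length. Write $w_k=w^{\beta_k}$, and choose
$$0<d_k\le\dist\big(w_k(C_k),\CC\setminus w_k(V_k)\big),\qquad 0<\theta\le1/100.$$
Suppose that $(Z_k,\mu_k)$ are structures with $Z_k\subset C_k$ and $\mu_k=\beta_k$ off $C_k$, and that they have tame straightenings $F_k$ with
\begin{equation}\label{eq:tol}
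\|F_k-w_k\|\le\eps_k:=\theta\, d_k\,2^{-k}e^{-1/\delta_k}.
\end{equation}
Put $Z=Y\cup\bigcup Z_k$, and let $\mu=\mu_k$ on $V_k$ and $\mu=\nu$ elsewhere. Then $(Z,\mu)$ is a structure with a tame straightening $F=w^\tau\circ F^*$, where
$$\|F^*-w^\nu\|\le8\theta,\qquad F^*=w^\nu\circ w_k^{-1}\circ F_k\ \text{ on }C_k,$$
and $\tau$ is a coefficient with $\|\tau\|_\infty\le20\theta$ which vanishes for $|z|>2$.
\end{lem}

\begin{proof}
The set $Z$ is compact and each $Z_k$ is both open and closed in it, so $Z$ is totally disconnected. Each point outside $Y$ has a neighborhood meeting only finitely many $V_k$. Hence $(Z,\mu)$ is a structure.

Fix $k$, and let $\rho(z)=\dist(z,w_k(C_k))$. The homeomorphism $\psi_k=F_k\circ w_k^{-1}$ is conformal where $\rho>0$, and is $\eps_k$-close to the identity. By the Cauchy estimate, $|\psi_k'-1|\le8\eps_k/d_k$ where $\rho>d_k/8$. Let $\chi$ be a $(4/d_k)$-Lipschitz function with values in $[0,1]$, equal to $1$ where $\rho\le d_k/4$ and to $0$ where $\rho\ge d_k/2$. Put
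$$\widetilde\psi_k(z)=z+\chi(z)(\psi_k(z)-z).$$
Where $\rho<d_k/4$ this map equals $\psi_k$. Where $\rho>d_k/8$ it differs from the identity by a locally $(12\eps_k/d_k)$-Lipschitz function, so there it is locally injective, and its coefficient has modulus at most $20\eps_k/d_k$. Thus $\widetilde\psi_k$ is a local homeomorphism equal to the identity outside a compact subset of $w_k(V_k)$. It is therefore a homeomorphism, and it preserves $w_k(V_k)$.

The map $G_k=w^\nu\circ w_k^{-1}$ is conformal on $w_k(V_k)$, and bounded there by $2$, by \eqref{eq:area}. So $|G_k'|\le8/d_k$ where $\rho\le3d_k/4$. Define
$$F^*=G_k\circ\widetilde\psi_k\circ w_k\ \text{ on }V_k,\qquad F^*=w^\nu\ \text{ elsewhere}.$$
On $V_k$ this is a homeomorphism onto $w^\nu(V_k)$. It agrees with $w^\nu$ near $\partial V_k$, and differs from it by at most $8\eps_k/d_k\le8\theta2^{-k}$. So $F^*$ is a bijection and a uniform limit of continuous maps, and it equals $w^\nu$ outside $\DD$. Hence it is a homeomorphism.

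The map $F^*$ is locally quasiconformal off $Z$. Let $\tau$ be the push-forward of $\mu$ by $F^*$, extended by zero to $F^*(Z)$. Then $\tau$ vanishes outside $\bigcup w^\nu(V_k)$ and near each $F^*(C_k)$, and
$$|\tau|\le20\,\theta\,2^{-k}e^{-1/\delta_k}\quad\text{on }w^\nu(V_k).$$
It follows that $F=w^\tau\circ F^*$ is a straightening of $(Z,\mu)$.

It remains to check tameness. The set $F(Z_k)$ is the image of $F_k(Z_k)$ under $w^\tau\circ G_k$, which is conformal near it. So it has $\sigma$-finite length. Now let $p\in w^\nu(Y)=F^*(Y)$. The inverse of $w^\nu$ is H\"older continuous, so $\dist(p,w^\nu(V_k))\ge c\delta_k^m$ with $c,m>0$ independent of $k$. Hence
$$\iint\frac{|\tau(z)|}{|z-p|^2}\,dx\,dy\le\mathrm{const}\sum_k2^{-k}e^{-1/\delta_k}\delta_k^{-2m}<\infty.$$
By the Teichm\"uller--Wittich--Belinskii Theorem, $w^\tau$ is differentiable at every point of $w^\nu(Y)$. So $F(Y)$ has $\sigma$-finite length too.
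\end{proof}

We can now build the gates. In the next proposition, the algorithm does not know the value of the tree.

\begin{prop}\label{prop:gate}
Let $T$ be an exclusive tree, let $\lambda_0,\lambda_1$ be polygonal coefficients, let $C\subset\DD$ be a block whose interior contains the closure of $\{\lambda_0\neq\lambda_1\}$, and let $\eps>0$ be rational. Uniformly from these data one can compute a structure $(Z,\mu)$, with $Z\subset C$ and $\mu=\lambda_0=\lambda_1$ off $C$, which has a tame straightening $F$ satisfying
$$\|F-w^{\lambda_{v(T)}}\|<\eps.$$
\end{prop}

\begin{proof}
If $\lambda_0=\lambda_1$, take $(\emptyset,\lambda_0)$. Otherwise apply Lemma \ref{lem:places} with $\lambda=\lambda_1$, $\lambda'=\lambda_0$ and accuracy $\eps/2$. Using Proposition \ref{prop:mrmt}, compute the following rational numbers:
\begin{itemize}
\item $\delta_k$ with $0<\delta_k\le\dist(V_k,Y)$;
\item $d_k$, valid in Lemma \ref{lem:glue} for both choices $\beta_k=\lambda_1$ and $\beta_k=\nu_k$;
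\item $\theta\le1/100$, so small that $8\theta+\|w^\tau-\mathrm{id}\|<\eps/2$ for every $\tau$ as in Lemma \ref{lem:glue}.
\end{itemize}
If the root has a $k$-th child, let $T_k$ be the subtree rooted there. Define $(Z_k,\mu_k)$ recursively, from the tree $T_k$, the ordered pair $(\lambda_1,\nu_k)$, the block $C_k$, and a positive rational accuracy below the number $\eps_k$ in \eqref{eq:tol}. If there is no $k$-th child, let $(Z_k,\mu_k)=(\emptyset,\lambda_1)$. Finally put
$$Z=Y\cup\bigcup_k Z_k,\qquad \mu=\mu_k\text{ on }V_k,\qquad\mu=\lambda_1\text{ elsewhere}.$$

No truth values were used in this definition. The data attached to a node are computed from those attached to its parent. To enumerate $\CC\setminus Z$, run the enumerations for all $(Z_k,\mu_k)$ in parallel. Output a box $B$ when we find $m$ such that $B$ misses $Q_m$ and, for each $k<m$, lies in a box already enumerated for $(Z_k,\mu_k)$. The coefficient on $B$ is then known. This is a single recursive program, and by induction on the rank its boxes cover $\CC\setminus Z$.

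We find the straightening by the same induction. There are two cases.

\emph{The root is true.} Then no child is true, and every $(Z_k,\mu_k)$ has a tame straightening $\eps_k$-close to $w^{\lambda_1}$. Take $\nu=\lambda_1$ and $\beta_k=\lambda_1$ for all $k$.

\emph{The root is false.} Since $T$ is exclusive, exactly one child is true, say the $j$-th. Take $\nu=\beta_j=\nu_j$, and $\beta_k=\lambda_1$ for $k\neq j$. Since $\nu_j=\lambda_1$ off $C_j$, we have $\beta_k=\nu$ on $V_k$ for all $k$, and $\nu=\lambda_1$ off $\bigcup V_k$.

In both cases $w^\nu(Y)$ has $\sigma$-finite length by Lemma \ref{lem:lip}, and Lemma \ref{lem:glue} applies to $(Z,\mu)$. It gives a tame straightening with $\|F-w^\nu\|<\eps/2$. In the first case $\nu=\lambda_1$, and in the second $\|w^\nu-w^{\lambda_0}\|<\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
By Proposition \ref{prop:hyp}(1) and Lemma \ref{lem:excl}, there are uniformly computable exclusive trees $T_n$ such that $n\in A$ if and only if $v(T_n)=1$.

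Put $x_n=2^{-n-1}$ and $\ell_n=2^{-n-5}$. Let $S_n\subset C_n\subset V_n$ be the squares centered at $x_n$ with half-sides $\ell_n$, $2\ell_n$ and $4\ell_n$. The first two are closed and the last is open. The sets $V_n$ are disjoint and converge to $Y=\{0\}$.

Cut $S_n$ into four triangles by its diagonals. Let $\Lambda_n$ be the homeomorphism of $\CC$ which is the identity off $S_n$, is affine on the four triangles, and sends $x_n$ to $x_n+\ell_n/2$. It is $3/2$-Lipschitz. Its coefficient $\xi_n$ is polygonal, and $\|\xi_n\|_\infty$ does not depend on $n$.

Fix a small rational $\theta\le1/100$, and let $d_n=\delta_n=\ell_n$. Apply Proposition \ref{prop:gate} to $T_n$, the pair $(0,\xi_n)$ and the block $C_n$, with an accuracy as in \eqref{eq:tol}. We get structures $(Z_n,\mu_n)$ with tame straightenings $F_n$. Let $Z=\{0\}\cup\bigcup Z_n$, and let $\mu=\mu_n$ on $V_n$ and $\mu=0$ elsewhere. This structure is computable.

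Apply Lemma \ref{lem:glue} with $\beta_n=v(T_n)\xi_n$ and $\nu=\sum\beta_n$. The map $w_n$ is $\Lambda_n$ if $n\in A$, and the identity otherwise. Also $w^\nu=w_n$ on $V_n$. So the tame straightening satisfies $F=w^\tau\circ F_n$ on $C_n$.

To decide whether $n\in A$, find terms $z,z_-,z_+$ of the dense sequence within $\ell_n/100$ of $x_n$, $x_n-\ell_n$ and $x_n+\ell_n$, respectively. For a map $H$ put
$$R(H)=\frac{|H(z_-)-H(z)|}{|H(z_+)-H(z)|}.$$
Since $\|F_n-w_n\|\le\ell_n/100$, we have
$$R(F_n)\in[0.9,\,1.2]\ \text{ if }n\notin A,\qquad R(F_n)\in[2.5,\,3.5]\ \text{ if }n\in A.$$
Quasiconformal maps of $\CC$ fixing $0$ and $1$ converge locally uniformly to the identity as their coefficients tend uniformly to zero. So, if $\theta$ is below an absolute constant, $|R(F)-R(F_n)|<1/4$ for all $n$. As $R(aF+b)=R(F)$, comparing this number with $2$ decides whether $n\in A$.

The only non-finite input to the construction is the sequence of trees, so the proof relativizes to any oracle.
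\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Let $(Z,\mu)$ and $F$ be given by Theorem \ref{main4}. We pass a curve through $Z$, by the method of Denjoy and Riesz, so that $Z$ is invisible to harmonic measure from both sides. The welding is then determined effectively by the computable part of the structure.

\medskip
\noindent{\it Step 1: the curve.}
Let $(P_k)$ be the blocks \eqref{eq:blocks} for $Z$, and let $\cQ_0=\{[-2,2]^2\}$. For $k\ge1$ let $\cQ_k$ be a finite family of disjoint closed Jordan domains with rational polygonal boundaries, such that:
\begin{itemize}
\item their interiors cover $Z$;
\item each has diameter less than $2^{-k}$, lies in $P_k$, and lies in the interior of a member of $\cQ_{k-1}$.
\end{itemize}
Such families exist because $Z$ is totally disconnected \cite[\S13]{Moi}, and a search finds them. We can compute the polygonal coefficient $\mu^k$ which equals $\mu$ outside $\bigcup\cQ_k$ and vanishes on it. Put $w_k=w^{\mu^k}$.

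We construct positively oriented rational polygonal Jordan curves $\Gamma_k$. Each $Q\in\cQ_k$ will meet $\Gamma_k$ in one arc, which lies in $\inte Q$ except for its endpoints. These endpoints divide $\partial Q$ into two arcs. We call the one inside $\Gamma_k$ the \emph{inner door} of $Q$, and the other its \emph{outer door}. For $k\ge1$ we require
\begin{equation}\label{eq:doors}
\sum_{Q\in\cQ_k}\big(\diam w_k(D_Q)\big)^{1/2}<2^{-k},
\end{equation}
where $D_Q$ is the inner door if $k$ is even, and the outer door if $k$ is odd.

Let $\Gamma_0$ be the boundary of $[-20,20]\times[0,20]$. To obtain $\Gamma_k$, we change $\Gamma_{k-1}$ inside each $Q'\in\cQ_{k-1}$. Suppose $k$ is even. First move the arc in $Q'$ close to the inner door of $Q'$, keeping its endpoints, so that all members of $\cQ_k$ in $Q'$ lie outside the curve. Then join the arc to these members by disjoint polygonal paths in $Q'$, and push thin fingers of the inner side along the paths, until each finger enters its member. The new inner doors are as short as we please. For odd $k$, exchange the two sides. Condition \eqref{eq:doors} is semi-decidable, so $\Gamma_k$ can be computed.

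Choose rational piecewise linear parametrizations $\gamma_k:[0,1]\to\Gamma_k$ with $\gamma_k(0)=\gamma_k(1)=20$. We arrange that $\gamma_k=\gamma_{k-1}$ outside the preimages of the members of $\cQ_{k-1}$, and that for $k\ge1$ the preimage of each $Q\in\cQ_k$ has length less than $2^{-k}$. Then $\gamma_k$ converges uniformly to a map $\gamma$. Two distinct parameters eventually do not lie in the preimage of the same $Q$, so $\gamma$ parametrizes a Jordan curve $\Gamma$. This curve contains $Z$, and $\Gamma\setminus Z$ is covered by countably many segments.

By Lemma \ref{lem:lip}, $F$ is locally Lipschitz off the union of $Z$ and a countable set. Since $F$ is tame, the Jordan curve $F(\Gamma)$ has $\sigma$-finite length.

\medskip
\noindent{\it Step 2: the welding is computable.}
Let $U^+$ and $U^-$ be the inner and outer sides of $\Gamma$, with base points $o^+=10i$ and $o^-=\infty$. Let $W_k^\pm$ be the corresponding side of $\Gamma_k$ with the members of $\cQ_k$ removed. This is a Jordan domain, bounded by arcs of $\Gamma$ and by the inner, respectively outer, doors of level $k$. The domains $W_k^\pm$ increase to $U^\pm$.

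Let $\omega^\pm(z,\cdot)$ and $\omega^\pm_k(z,\cdot)$ be the harmonic measures of $F(U^\pm)$ and $F(W_k^\pm)$ seen from $F(z)$, pulled back by $F$. The map $F\circ w_k^{-1}$ is conformal on $w_k(W_k^\pm)$. So $\omega_k^\pm$ is also the pull-back by $w_k$ of the harmonic measure of $w_k(W_k^\pm)$. By Proposition \ref{prop:mrmt}(3) and Theorem \ref{thm:direct}(2), its values on arcs with rational endpoints are uniformly computable.

Let $e_k^\pm(z)$ be the $\omega_k^\pm(z,\cdot)$-measure of the union of the doors in $\partial W_k^\pm$. For an arc $E\subset\Gamma$, the Maximum Principle gives
\begin{equation}\label{eq:squeeze}
0\le\omega^\pm(z,E)-\omega_k^\pm(z,E\cap\partial W_k^\pm)\le e_k^\pm(z),\qquad z\in W_k^\pm.
\end{equation}
By \eqref{eq:area}, \eqref{eq:doors} and the Beurling Estimate, $e_k^+(o^+)\le c2^{-k}$ for even $k\ge2$, and $e_k^-(o^-)\le c2^{-k}$ for odd $k$. By Harnack's inequality, $e_k^\pm(z)\to0$ along these subsequences for every $z\in U^\pm$. The numbers $e_k^\pm(z)$ are computable, so we can wait until they are small. Thus \eqref{eq:squeeze} shows that
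\begin{equation}\label{eq:hm}
\omega^\pm\big(z,\gamma([s,t])\big)\ \text{ is uniformly computable}
\end{equation}
for rational $s<t$ and for $z\in U^\pm$ rational or infinite.

Let $f:\DD\to F(U^+)$ and $g:\DD^*\to F(U^-)$ be the conformal maps with $f(0)=F(o^+)$, $g(\infty)=\infty$ and $f(1)=g(1)=F(20)$. Put $\varphi^+=f^{-1}\circ F$ and $\varphi^-=g^{-1}\circ F$. Then
$$\varphi^\pm(\gamma(t))=\exp\big(2\pi i\,m^\pm(t)\big),\qquad m^\pm(t)=\omega^\pm\big(o^\pm,\gamma([0,t])\big).$$
The functions $m^\pm$ are increasing homeomorphisms of $[0,1]$ with uniformly computable values at rational points. So they and their inverses are computable. Therefore the welding
$$h=g^{-1}\circ f=\varphi^-\circ(\varphi^+)^{-1}$$
of $F(\Gamma)$ is computable. By Step 1, it is uniquely weldable.

By \eqref{eq:hm} and the Poisson formula, applied to $\varphi^+$ and to $1/\varphi^-$, the values $\varphi^\pm(z)$ at rational points $z\in U^\pm$ are uniformly computable as well. These points can be enumerated, since $U^\pm=\bigcup W_k^\pm$.

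\medskip
\noindent{\it Step 3: every welding curve computes $A$.}
Any welding curve of $h$ has the form $\Gamma'=H(\Gamma)$, where $H=M\circ F$ and $M$ is a M\"obius map. After a rational M\"obius change of coordinate, we may assume that $\Gamma'\subset\CC$. In this step, ``computable'' means computable with an oracle for the compact set $\Gamma'$. The algorithm may contain finitely many rational constants depending on $\Gamma'$.

Let $p_1,p_2,p_3$ be three corners of the rectangle $\Gamma_0$. They are corners of $\Gamma$, and $H$ is conformal near them. So near $q_i=H(p_i)$ the curve $\Gamma'$ consists of two analytic arcs meeting at a right angle. There are therefore a closed rational disk $B$, containing $q_i$ in its interior, and a rational linear functional $L$, such that the maximum of $L$ on $\Gamma'\cap B$ is attained only at $q_i$. We can approximate $L(q_i)$ from below, using the points of $\Gamma'$ in $\inte B$. Hence the singleton
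$$\{q_i\}=\{z\in\Gamma'\cap B: L(z)\ge L(q_i)\}$$
is upper-computable, and $q_i$ is computable.

By Theorem \ref{thm:direct}(1), there is a computable conformal map $\psi:H(U^+)\to\DD$ with a computable inverse. It is H\"older continuous near the corners $q_i$, so its boundary values $\psi(q_i)$ are computable. The map $\psi\circ H\circ(\varphi^+)^{-1}$ is an automorphism of $\DD$. It sends the three computable points $\varphi^+(p_i)$ to the points $\psi(q_i)$, and so it is computable. By Step 2, $H(z)$ is then uniformly computable for rational $z\in U^+$.

The same argument applies to $U^-$, including the point $\infty$. Compose $H$ with a computable M\"obius map sending $H(\infty)$ to $\infty$. The result has the form $aF+b$, and we can compute it at all rational points off $\Gamma$. By Theorem \ref{main4}, these values compute $A$.

All three steps relativize to any oracle. \qed

\subsection{Proof of Theorem \ref{main3}}
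Suppose that such a map $S$ exists. Since $\cH$ is a Borel subset of $C(S^1)$, we may extend $S$ by a constant to a Borel map on $C(S^1)$. Let $X$ and $\alpha$ be given by Proposition \ref{prop:hyp}(3). The set $A=X^{(\alpha+1)}$ is hyperarithmetic in $X$.

By Theorem \ref{main1} relative to $X$, there is an $X$-computable welding $h$ of a curve of $\sigma$-finite length such that every welding curve of $h$, together with $X$, computes $A$. But $S(h)$ is such a curve, and it is computable from $X^{(\alpha)}$. So $X^{(\alpha)}$ computes its own Halting Problem, which is impossible. \qed

\end{document}
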